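\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\W}{\mathscr{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[Creation of unimodality under Hadamard products]{Creation of unimodality under\\ Hadamard products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fischer and Kubitzke (2014) conjectured that high Hadamard powers of a series with nonnegative numerator have real-rooted numerators. Br\"and\'en, Ferroni and Jochemko showed that even log-concavity may fail for every power. We prove that unimodality does hold beyond a threshold that depends only on the degree~$d$, and that the optimal threshold is asymptotic to $(2d\log d/\pi^2)^{1/3}$. More generally, a Hadamard product of large total degree $D$ has a unimodal numerator as soon as every factor has degree at most $D^{3/4}/(\log D)^{1/4}$. This order of magnitude is best possible, already for Cartesian products of lattice simplices.
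\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent For a nonzero polynomial $p\in\mathbb{R}[x]$, let $\W(p)$ be the polynomial of degree at most $\deg p$ determined by
\begin{equation}\label{eq:W}
    \sum_{n\geq 0}p(n)\,x^n=\frac{\W(p)(x)}{(1-x)^{\deg p+1}}.
\end{equation}
We call $\W(p)$ the \emph{numerator} of $p$. The Hadamard (that is, coefficientwise) product of two series of this form has numerator $\W(pq)$.

Numerators with nonnegative coefficients occur throughout combinatorics. If $p$ is the Ehrhart polynomial of a lattice polytope, then $\W(p)$ is its $h^*$-polynomial, which is nonnegative by a theorem of Stanley~\cite{Sta80}, and Hadamard products correspond to Cartesian products. Order polynomials of labeled posets give descent polynomials of linear extensions, and there Hadamard products correspond to disjoint unions.

A polynomial $\sum_s h_sx^s$ with nonnegative coefficients is \emph{unimodal} if its coefficients first weakly increase and then weakly decrease. It is \emph{log-concave} if $h_s^2\geq h_{s-1}h_{s+1}$ for all $s$. Real-rootedness implies log-concavity without internal zeros, which implies unimodality. The starting point for the study of these properties under Hadamard products is the following theorem of Wagner.

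\begin{theorem}[{\cite[Theorem~0.2]{Wag92}}]\label{thm:wagner}
If all zeros of $\W(p)$ and $\W(q)$ are real and nonpositive, then the same is true for $\W(pq)$.
\end{theorem}

Br\"and\'en, Ferroni and Jochemko~\cite{BFJ} proved the analogous statement for ultra log-concavity. Liu and Mao~\cite{LM26} answered a question of theirs by proving it for log-concavity without internal zeros. Unimodality is not preserved~\cite[Example~3.5]{FH24}, not even for $h^*$-polynomials~\cite{Bal}.

These results ask for good factors. One may hope instead that taking products \emph{creates} inequalities that the factors lack. The Veronese construction behaves in this way, with a threshold that depends only on the degree~\cite{BW09,BS10,Joc18}. For Hadamard products, Fischer and Kubitzke~\cite[Conjecture~5.2]{FK14} conjectured that $\W(p^k)$ is real-rooted for large $k$ whenever $\W(p)$ has nonnegative coefficients. This was disproved in~\cite{BFJ} by a lattice tetrahedron none of whose Cartesian powers has a log-concave $h^*$-polynomial. Of the three properties above, only unimodality remains.

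Our main result says that every Hadamard product without a dominant factor is unimodal. Nothing is assumed about the factors beyond nonnegativity. For degrees $d_1,\ldots,d_k\geq1$ we write
\begin{equation}\label{eq:parameters}
    D=d_1+\cdots+d_k,\qquad d=\max_j d_j,\qquad m=\sum_{j=1}^k (d_j/d)^4 .
\end{equation}
The number $m$ is an effective count of the largest factors, and $1\leq m\leq D/d$.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is a constant $K\geq e$ with the following property. Let $p_1,\ldots,p_k$ be polynomials of degrees $d_1,\ldots,d_k\geq 1$ whose numerators have nonnegative coefficients. If
\begin{equation}\label{eq:hypothesis}
    D^3\ \geq\ \Big(\frac{6}{\pi^2}+\varepsilon\Big)\,d^4\log (Km),
\end{equation}
then $\W(p_1\cdots p_k)=\sum_s h_sx^s$ is unimodal. Moreover, $h_s^2>h_{s-1}h_{s+1}$ whenever $|s-\frac{D+1}{2}|\leq d+2$.
\end{theorem}

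The constant $6/\pi^2$ cannot be lowered, and so we obtain the exact asymptotics for Hadamard powers. Let $\kappa(d)$ be the least integer such that $\W(p^k)$ is unimodal for all $k\geq\kappa(d)$ and all $p$ of degree $d$ with nonnegative numerator. Let $\kappa^*(d)$ be defined in the same way, with $p$ ranging only over Ehrhart polynomials of $d$-dimensional lattice polytopes.

\begin{theorem}\label{thm:powers}
The number $\kappa(d)$ is finite for every $d\geq1$. As $d\to\infty$,
\[
    \kappa(d)\sim\Big(\frac{2\,d\log d}{\pi^2}\Big)^{1/3}
    \qquad\text{and}\qquad
    \big(4^{-1/3}-o(1)\big)\,\kappa(d)\leq\kappa^*(d)\leq\kappa(d).
\]
\end{theorem}

Ordinary powers behave differently. Their eventual unimodality, proved by Odlyzko and Richmond~\cite{OR85}, requires conditions on the coefficients, as the example $1+x^2$ shows.

Theorem~\ref{thm:main} bears on three well-known unimodality problems. The first is the conjecture, attributed to Stanley~\cite{Sta89}, that lattice polytopes with the integer decomposition property (IDP) have unimodal $h^*$-polynomials. It holds for Gorenstein polytopes~\cite{APP25}, but was recently disproved by Ferroni~\cite{Fer26}. The second is the unimodality part of the Neggers--Stanley conjecture on descent polynomials of labeled posets~\cite{Bre89,Sta89}, whose real-rootedness part is false~\cite{Bra04,Ste07}. The third is the conjecture of De Loera, Haws and K\"oppe~\cite{DHK09} that matroid base polytopes have unimodal $h^*$-polynomials.

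\begin{corollary}\label{cor:applications}
There is a constant $D_0$ such that the following statements hold for all $D\geq D_0$, where $B=D^{3/4}/(\log D)^{1/4}$.
\begin{enumerate}[\normalfont(i)]
    \item Every $D$-dimensional Cartesian product of lattice polytopes of dimension at most $B$ has a unimodal $h^*$-polynomial.
    \item Every labeled poset with $D$ elements, whose connected components have at most $B$ elements, has a unimodal descent polynomial.
    \item Every $D$-dimensional base polytope of a matroid, whose connected components have at most $B$ elements, has a unimodal $h^*$-polynomial.
\end{enumerate}
\end{corollary}

Part (i) does not require IDP, and by Proposition~\ref{prop:lower} below it becomes false if $B$ is multiplied by a large constant. We stress that parts (ii) and (iii) are partial results. We do not settle either conjecture, and our method says nothing about connected posets or connected matroids.

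The exponent $3/4$ has a simple heuristic explanation. The numerator of a product is a mixture of nearly Gaussian sequences of variance about $D/12$. A single factor moves the center of such a sequence by at most $d^2/D$. The gaps between centers are therefore smoothed out once $\sqrt D$ is large compared with $d^2/D$.

\subsection*{Outline}
In Section~\ref{sec:formula} we express the numerator of a product as an average, over a Gamma distribution, of functions that factor, and we confine all peaks to a short window. In Section~\ref{sec:unimodality} we prove log-concavity on this window, which gives Theorem~\ref{thm:main} and Corollary~\ref{cor:applications}. Section~\ref{sec:powers} contains the matching examples and the proof of Theorem~\ref{thm:powers}. Open questions are collected in Section~\ref{sec:final}.

\section{The numerator as a Gamma mixture}\label{sec:formula}

\noindent In this section we set up the formula on which both bounds rest. Let $p_1,\ldots,p_k$ be as in Theorem~\ref{thm:main}, but without assuming~\eqref{eq:hypothesis}. We put
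\[
    N=D+1,\qquad h(x)=\W(p_1\cdots p_k)(x)=\sum_s h_sx^s,\qquad H(z)=\frac{h(e^{-z})}{h(1)}.
\]
After rescaling we may assume that the coefficients of each $\W(p_j)$ sum to one. Let $L_1,\ldots,L_k$ be independent random variables such that $L_j\in\{0,\ldots,d_j\}$ has probability generating function $\W(p_j)$. Then $p_j(n)=\E\binom{n+d_j-L_j}{d_j}$. Define
\begin{equation}\label{eq:psi}
    \psi_j(w)=\E\prod_{r=1}^{d_j}\big(1+(r-L_j)w\big),\qquad
    \Psi(w)=\prod_{j=1}^k\psi_j(w)=\sum_{r=0}^D c_rw^r,
\end{equation}
so that $\prod_j d_j!\,p_j(n)=\sum_r c_rn^{D-r}$. The polynomial $\Psi$ is a convex combination of products of $D$ factors $1+yw$ with $|y|\leq d$. In particular $c_0=1$ and $|c_r|\leq\binom Dr d^r$. We will also need
\[
    X_j=\sum_{r=1}^{d_j}(r-L_j)=\frac{d_j(d_j+1)}2-d_jL_j .
\]
We have $|X_j|\leq d_jd$, and $X_j$ takes its values in an interval of length $d_j^2$.

Finally, let $G$ be a random variable with density $g^De^{-g}/D!$ on $(0,\infty)$, and let
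\[
    b(z)=\frac{1-e^{-z}}{z}=\int_0^1e^{-zy}\,dy .
\]

\begin{lemma}\label{lem:mixture}
On the rectangle $|\Re z|\leq\frac1{10}$, $|\Im z|\leq\pi$ we have
\[
    H(z)=b(z)^N\,\E\,\Psi(z/G)+(1-e^{-z})^NR(z),
\]
where $R$ is holomorphic and $|R(z)|\leq C\pi^{-N}e^{\pi d}$ for an absolute constant $C$.
\end{lemma}

\begin{proof}
Put $S_1(z)=1/(1-e^{-z})$, and $S_l(z)=\sum_{\nu\in\mathbb Z}(z+2\pi\ii\nu)^{-l}$ for $l\geq2$. Differentiating the partial fraction expansion of $S_1$ gives $\sum_{n\geq0}n^le^{-nz}=l!\,S_{l+1}(z)$ for $\Re z>0$ and $l\geq 0$. Since $h(1)=D!/\prod_jd_j!$, equation~\eqref{eq:W} becomes
\[
    H(z)=(1-e^{-z})^N\sum_{r=0}^Dc_r\frac{(D-r)!}{D!}\,S_{N-r}(z),
\]
and this holds for all $z$ by analytic continuation. We have $\E\,G^{-r}=(D-r)!/D!$. Hence replacing each $S_l(z)$ by $z^{-l}$ produces $b(z)^N\,\E\,\Psi(z/G)$. On the rectangle, $S_l(z)-z^{-l}$ is holomorphic and bounded by $C\pi^{-l}$. As $|c_r|(D-r)!/D!\leq d^r/r!$, it follows that $|R(z)|\leq C\sum_r\pi^{r-N}d^r/r!$.
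\end{proof}

When $d$ is small compared with $N$, only values of $G$ close to $N$ matter.

\begin{lemma}\label{lem:truncation}
For every $\delta\in(0,\frac12]$ there is $c>0$ such that, if $d/N$ is sufficiently small in terms of $\delta$, then uniformly for $|\Re z|\leq 50d/N$ and $|\Im z|\leq\pi$,
\[
    H(z)=b(z)^N\,\E\big[\Psi(z/G)\,;\,|G-N|\leq\delta N\big]+O(e^{-cN}).
\]
\end{lemma}

\begin{proof}
We have $|1-e^{-z}|<2.2<\pi$, so the remainder in Lemma~\ref{lem:mixture} is exponentially small in $N$. Since $|z|\leq4$, we have $|\Psi(z/g)|\leq(1+4d/g)^D$. For $A=\{g>0:|g-N|>\delta N\}$ this gives
\[
    \E\big[|\Psi(z/G)|\,;\,G\in A\big]\leq\int_A\frac{(g+4d)^De^{-g}}{D!}\,dg
    \leq e^{4d}\,\mathbb P\big(|G-N|>\delta N-4d\big).
\]
The variable $G$ is a sum of $N$ independent standard exponentials, so the last probability is exponentially small by Chernoff's bound. It remains to note that $|b(z)|^N\leq e^{50d}$.
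\end{proof}

Next we locate the peaks. We use Darroch's theorem~\cite{Dar64}: if a nonzero polynomial $f$ with nonnegative coefficients is real-rooted, then the index of any largest coefficient of $f$ differs from $f'(1)/f(1)$ by at most one.

\begin{lemma}\label{lem:window}
The coefficients of $h$ are nonnegative. They satisfy $h_{s-1}\leq h_s$ for $s\leq \frac N2-d-1$, and $h_s\geq h_{s+1}$ for $s\geq\frac N2+d+1$.
\end{lemma}

\begin{proof}
For fixed degrees, $h$ is multilinear in $\W(p_1),\ldots,\W(p_k)$. We may thus assume that these are monomials, that is, that the $L_j$ are constant. Then $h$ has only nonpositive real zeros by Theorem~\ref{thm:wagner}, so it has nonnegative coefficients and is unimodal. Since $N\geq2$, the remainder in Lemma~\ref{lem:mixture} vanishes to second order at $z=0$. Using $\E\,G^{-1}=1/D$ we get
\[
    \frac{h'(1)}{h(1)}=-H'(0)=\frac N2-\frac1D\sum_{j}X_j .
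\]
This is within $d$ of $N/2$, and Darroch's theorem finishes the proof.
\end{proof}

\section{Unimodality}\label{sec:unimodality}

\noindent This section is devoted to the proof of Theorem~\ref{thm:main}. We use the classical method of exponential tilting followed by Fourier inversion. The difficulty is that the $X_j$ may be concentrated on a coarse lattice, so that their characteristic functions return to modulus one. We first collect the estimates that control these returns.

\subsection{Two estimates for characteristic functions}

\begin{lemma}\label{lem:uniform}
For $|\theta|\leq\pi$ we have $|b(\ii\theta)|\leq e^{-\theta^2/24}$. Given $\delta>0$, all real $\tau$ sufficiently close to $0$ satisfy
\[
    |b(\tau+\ii\theta)|\leq b(\tau)\,e^{-(1-\delta)\theta^2/24}\qquad\text{for }|\theta|\leq\pi.
\]
\end{lemma}

\begin{proof}
The first claim follows from $|b(\ii\theta)|=\prod_{n\geq1}\big(1-\theta^2/(2\pi n)^2\big)$. The function $\log|b(\tau+\ii\theta)/b(\tau)|$ is real analytic for $|\theta|<2\pi$, is even in $\theta$, and vanishes at $\theta=0$. Its quotient by $\theta^2$ is therefore continuous, and the second claim follows from the first by compactness.
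\end{proof}

Part (ii) of the next lemma is the argument behind Esseen's concentration inequality~\cite{Ess68}. We include the short proof.

\begin{lemma}\label{lem:esseen}
Let $Z_1,\ldots,Z_k$ be random variables with $|Z_j|\leq\Delta$. Put $w=\sum_j\E Z_j^2$ and $\Lambda(\theta)=\sum_j\E(1-\cos\theta Z_j)$.
\begin{enumerate}[\normalfont(i)]
    \item For $\delta\in(0,1)$ and $|\theta|\leq2\pi(1-\delta)/\Delta$ we have $\Lambda(\theta)\geq c\,w\theta^2$, where $c>0$ depends only on $\delta$.
    \item If $w>0$ and $I$ is an interval of length at most $2\pi/\Delta$, then $\int_Ie^{-\Lambda(\theta)/2}\,d\theta\leq\pi^{3/2}w^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $(1-\cos y)/y^2$ is bounded below for $|y|\leq2\pi(1-\delta)$. For (ii), let $\nu(dx)=w^{-1}\sum_jx^2\,\mathbb P(Z_j\in dx)$, which is a probability measure on $0<|x|\leq\Delta$. Jensen's inequality gives
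\[
    e^{-\Lambda(\theta)/2}\leq\int\exp\Big(-\frac{w(1-\cos\theta x)}{2x^2}\Big)\,\nu(dx).
\]
For fixed $x$, the integrand is periodic in $\theta$, with period $2\pi/|x|\geq|I|$. For $|\theta|\leq\pi/|x|$ it is at most $e^{-w\theta^2/\pi^2}$. Integrating over one period proves the claim.
\end{proof}

\subsection{Log-concavity near the center}

\begin{proposition}\label{prop:central}
For every $\varepsilon>0$ there is $K\geq e$ such that~\eqref{eq:hypothesis} implies $h_s^2>h_{s-1}h_{s+1}$ for all integers $s$ with $|s-N/2|\leq d+2$.
\end{proposition}

\begin{proof}
Fix $\delta\in(0,\frac1{10})$ with $(1-6\delta)(1+\pi^2\varepsilon/6)\geq1$. Suppose that the statement is false. Then there is a sequence of counterexamples $(p_1,\ldots,p_k;s)$ satisfying~\eqref{eq:hypothesis} with $K\to\infty$. All limits below are taken along this sequence, and $C,c>0$ denote constants that depend only on $\delta$. Put
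\[
    \eta=d^2/N^{3/2}.
\]
By~\eqref{eq:hypothesis} we have $\eta\to0$, and hence $N\to\infty$ and $d/N\to0$. Moreover,
\begin{equation}\label{eq:eta}
    (1-6\delta)\frac{\pi^2}{6\eta^2}\geq\log(Km).
\end{equation}

\smallskip\noindent\emph{Step 1: the tilt.}
For real $\tau$, let $\widetilde X_j$ have the law of $X_j$ reweighted by $e^{\tau X_j/N}$, and let $U_1,\ldots,U_N$ have density $e^{-\tau y}/b(\tau)$ on $[0,1]$. We take all these variables independent. We have $\E U_1=\frac12-\frac\tau{12}+O(\tau^3)$ and $|\sum_j\E\widetilde X_j|\leq Nd$. Also $|s-N/2|\leq3d$. By the intermediate value theorem there is $\tau$ with $|\tau|\leq50d/N$ and
\begin{equation}\label{eq:tilt}
    s=N\,\E U_1-\frac1N\sum_j\E\widetilde X_j .
\end{equation}
Fix this $\tau$, and define
\[
    M=b(\tau)^N\prod_j\E e^{\tau X_j/N},\qquad v=\frac1{N^2}\sum_j\Var\widetilde X_j,\qquad V=\frac N{12}+v.
\]
Then $M\geq e^{-Cd}$ and $v\leq md^4/(4N^2)$. In particular, $V$ is bounded by a polynomial in $N$.

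Put $a_l=h_le^{-\tau l}/h(1)$. Fourier inversion gives
\[
    J:=\int_{-\pi}^{\pi}(1-\cos\theta)\,H(\tau+\ii\theta)\,e^{\ii s\theta}\,d\theta=\pi\,(2a_s-a_{s-1}-a_{s+1}).
\]
The $a_l$ are nonnegative. Thus $J>0$ implies $a_s^2>a_{s-1}a_{s+1}$, which is equivalent to $h_s^2>h_{s-1}h_{s+1}$. We will reach a contradiction by proving
\begin{equation}\label{eq:goal}
    V^{3/2}J/M\longrightarrow\sqrt{\pi/2}.
\end{equation}
For $|g-N|\leq\delta N$ and $z=\tau+\ii\theta$, let
\[
    \Phi_g(\theta)=\frac{e^{\ii s\theta}\,b(z)^N\Psi(z/g)}{M},\qquad
    J_g=V^{3/2}\int_{-\pi}^\pi(1-\cos\theta)\,\Phi_g(\theta)\,d\theta .
\]
By Lemma~\ref{lem:truncation} and the bounds on $M$ and $V$,
\begin{equation}\label{eq:average}
    V^{3/2}J/M=\E\big[J_G\,;\,|G-N|\leq\delta N\big]+o(1).
\end{equation}

\smallskip\noindent\emph{Step 2: the factors.}
Write $g=N+u\sqrt N$, and let $\varphi_j$ be the characteristic function of $\widetilde X_j$. Since $d/N\to0$, we may expand logarithms to obtain
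\begin{align*}
    \log\prod_{r=1}^{d_j}\Big(1+\frac{(r-L_j)z}g\Big)
    &=\frac{zX_j}g+O\Big(\frac{d_jd^2|z|^2}{N^2}\Big)\\
    &=\frac{\tau X_j}N+\frac{\ii\theta X_j}g+O\Big(\frac{d_jd^2|z|^2}{N^2}+\frac{d_jd\,|\tau|\,|u|}{N^{3/2}}\Big).
\end{align*}
Let $\rho_j$ be the resulting deterministic bound on the last error term. Taking expectations gives
\begin{equation}\label{eq:factor}
    \bigg|\frac{\psi_j(z/g)}{\E e^{\tau X_j/N}}-\varphi_j(\theta/g)\bigg|\leq e^{\rho_j}-1,
    \qquad
    \rho:=\sum_j\rho_j\leq C\Big(\eta^2+\eta|u|+\frac{d^2\theta^2}N\Big).
\end{equation}
We draw two consequences. First, expanding the product over $j$ gives
\begin{equation}\label{eq:approx}
    \big|\Phi_g(\theta)-\E e^{\ii\theta Y}\big|\leq e^{\rho}-1,
    \qquad\text{where}\quad Y=s-\sum_{l=1}^NU_l+\frac1g\sum_{j=1}^k\widetilde X_j .
\end{equation}
Second, for $0\leq y\leq1$ we have $y\leq e^{-(1-y^2)/2}$, and the right hand side exceeds $\frac12$. Therefore $y+e^{\rho_j}-1\leq e^{-(1-y^2)/2+2\rho_j}$. We apply this with $y=|\varphi_j(\theta/g)|$, and use Lemma~\ref{lem:uniform} together with $d^2/N=o(N)$. Far enough along the sequence this yields
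\begin{equation}\label{eq:bound}
    |\Phi_g(\theta)|\leq Ce^{|u|}\exp\Big(-\frac{1-2\delta}{24}N\theta^2-\frac{\Lambda(\theta)}2\Big),
    \qquad\Lambda(\theta)=\sum_j\big(1-|\varphi_j(\theta/g)|^2\big).
\end{equation}
Let $Z_j$ be the difference of two independent copies of $\widetilde X_j/g$. Then $\Lambda$ is the function in Lemma~\ref{lem:esseen}, with
\[
    \Delta=\frac{d^2}{(1-\delta)N}\qquad\text{and}\qquad w=\frac{2vN^2}{g^2}\geq v.
\]
We split the integral $J_g$ at $\theta_*=2\pi(1-\delta)/\Delta$.

\smallskip\noindent\emph{Step 3: high frequencies.}
Put $E=\frac{1-2\delta}{24}N\theta_*^2$. By~\eqref{eq:eta},
\[
    E=(1-2\delta)(1-\delta)^4\frac{\pi^2}{6\eta^2}\geq\log(Km).
\]
Cover the range $\theta_*\leq|\theta|\leq\pi$, if it is nonempty, by the intervals $l\theta_*\leq|\theta|\leq(l+1)\theta_*$ with $l\geq1$. By~\eqref{eq:bound} and Lemma~\ref{lem:esseen}(ii), its contribution to $|J_g|$ is at most
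\[
    Ce^{|u|}\,V^{3/2}\min(\theta_*,v^{-1/2})\sum_{l\geq1}l^2\theta_*^2\,e^{-El^2}
    \leq Ce^{|u|}\big((N\theta_*^2)^{3/2}+v\theta_*^2\big)e^{-E}.
\]
Here $N\theta_*^2\leq CE$ and $v\theta_*^2\leq\pi^2m$. Since $E\to\infty$ and $me^{-E}\leq1/K\to0$, the contribution is $o(1)\,e^{|u|}$, uniformly in $g$.

\smallskip\noindent\emph{Step 4: low frequencies.}
For $|\theta|\leq\min(\theta_*,\pi)$, Lemma~\ref{lem:esseen}(i) and~\eqref{eq:bound} give
\begin{equation}\label{eq:domination}
    |\Phi_g(\theta)|\leq Ce^{|u|}e^{-cV\theta^2}.
\end{equation}
Together with Step~3, this shows that $|J_g|\leq Ce^{|u|}$ for all $g$ with $|g-N|\leq\delta N$.

Now let $u$ stay bounded. By~\eqref{eq:tilt},
\[
    |\E Y|=\Big|\frac1g-\frac1N\Big|\,\Big|\sum_j\E\widetilde X_j\Big|\leq\frac{C|u|d}{\sqrt N}=o(\sqrt V).
\]
We also have $\Var Y\sim V$. The summands of $Y$ are independent, and each lies in an interval of length $\max(1,\Delta)=o(\sqrt V)$. By the Lindeberg central limit theorem, $Y/\sqrt V$ converges in law to a standard normal variable. For fixed $x$ and $\theta=x/\sqrt V$ we have $\rho\to0$ in~\eqref{eq:factor}, so~\eqref{eq:approx} gives $\Phi_g(x/\sqrt V)\to e^{-x^2/2}$. Since $\min(\theta_*,\pi)\sqrt V\to\infty$, dominated convergence via~\eqref{eq:domination} and Step~3 yield
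\[
    J_g\longrightarrow\int_{-\infty}^\infty\frac{x^2}2\,e^{-x^2/2}\,dx=\sqrt{\pi/2}.
\]
This holds for every bounded sequence of values $u$, and hence uniformly for $u$ in bounded sets. Finally, $\E\exp(2|G-N|/\sqrt N)$ stays bounded as $N\to\infty$. We may therefore pass to the limit in~\eqref{eq:average}, which proves~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The last assertion is Proposition~\ref{prop:central}. If $h$ is not unimodal, then $h_{s_1}>h_{s_1+1}$ and $h_{s_2}<h_{s_2+1}$ for some $s_1<s_2$. By Lemma~\ref{lem:window}, the indices $s_1,\ldots,s_2+1$ all lie within $d+2$ of $N/2$. By Proposition~\ref{prop:central}, the coefficients in this range are positive and their consecutive ratios decrease. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:applications}]
Apply Theorem~\ref{thm:main} with $6/\pi^2+\varepsilon=1$. We have $m\leq D/d$, and $d^4\log(KD/d)$ increases with $d$ for $d\leq D$. At $d=B$ it equals $(\frac14+o(1))D^3$. Thus~\eqref{eq:hypothesis} holds whenever $d\leq B$ and $D$ is large.

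Part (i) follows by discarding factors of dimension zero. For (ii), let $\Omega$ be the order polynomial of a labeled poset. Then $\Omega(n+1)$ has degree equal to the number of elements, its numerator is the descent polynomial~\cite[Section~3.15]{EC1}, and it is multiplicative over connected components. Part (iii) is a special case of (i), because the base polytope of a matroid is the product of the base polytopes of its components.
\end{proof}

\section{Hadamard powers below the threshold}\label{sec:powers}

\noindent We now show that the high frequencies bounded in Step~3 really do destroy unimodality when~\eqref{eq:hypothesis} fails. Two-term numerators suffice for this.

\begin{proposition}\label{prop:lower}
Let $d\to\infty$, and let $a=a(d)$ and $k=k(d)\geq2$ be integers such that $d/2\leq a\leq d$ and
\[
    \frac{\pi^2k^3d}{6a^2\log k}\longrightarrow\lambda\in(0,1).
\]
Let $p$ be the polynomial of degree $d$ with $\W(p)=1+x^a$. Then $\W(p^k)$ is not unimodal for large $d$.
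\end{proposition}

\begin{proof}
We use the notation of Section~\ref{sec:formula} with $p_1=\cdots=p_k=p/2$. Thus $D=kd$, and each $L_j$ is uniform on $\{0,a\}$. Put
\[
    \Delta=\frac ak,\qquad E=\frac{\pi^2N}{6\Delta^2},\qquad S=\frac{e^{-E}}{\Delta^2\sqrt k},\qquad\mu=\frac{N-d-1+a}2 .
\]
The hypothesis gives $k\to\infty$, $d=k^{3+o(1)}$, $\Delta\to\infty$ and $E\sim\lambda\log k$. Consequently,
\begin{equation}\label{eq:scales}
    \frac{d^2}{N^3}=o(S)\qquad\text{and}\qquad\frac1{\Delta^2k^{3/2}}=o(S).
\end{equation}

Let $T=\sum_jX_j$, so that $|T|\leq Dd$. Condition on $L_1,\ldots,L_k$. For $|g-N|\leq N/2$ and $|\theta|\leq\pi$, the product of linear factors in~\eqref{eq:psi} at $w=\ii\theta/g$ equals $\exp\big(\ii\theta T/g+O(d^2\theta^2/N)\big)$. The variable $1/G$ has mean $1/D$ and variance $1/(D^2(D-1))$. Hence the average of $e^{\ii\theta T/G}$ over $G$ is $e^{\ii\theta T/D}+O(d^2\theta^2/N)$. We now average over the $L_j$ and apply Lemmas~\ref{lem:truncation} and~\ref{lem:uniform}. Since $d^2/N=o(N)$, the result is
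\[
    H(\ii\theta)=e^{-\ii\mu\theta}A(\theta)+O\Big(\frac{d^2\theta^2}Ne^{-N\theta^2/30}+e^{-cN}\Big),
    \qquad
    A(\theta)=\Big(\frac{\sin(\theta/2)}{\theta/2}\Big)^{N}\cos^k\frac{\Delta\theta}2 .
\]
Write $y=s+\frac12-\mu$, and assume that $|y|\leq2\Delta$. By Fourier inversion,
\begin{equation}\label{eq:difference}
    \frac{h_{s+1}-h_s}{h(1)}=-\frac2\pi\int_0^\pi A(\theta)\sin(y\theta)\sin\frac\theta2\,d\theta+O\Big(\frac{d^2}{N^3}\Big).
\end{equation}
We split the integral into three ranges.

For $\theta\leq\pi/\Delta$, the integrand is at most $\Delta\theta^2e^{-k\Delta^2\theta^2/8}$ in absolute value. The contribution is $O(\Delta^{-2}k^{-3/2})$, which is $o(S)$ by~\eqref{eq:scales}.

For $\theta\geq3\pi/\Delta$, we use Lemma~\ref{lem:uniform} and the fact that $|\cos(\Delta\theta/2)|^k$ has integral $O(1/(\Delta\sqrt k))$ over a period. The contribution is
\[
    O\Big(\frac1{\Delta^2\sqrt k}\sum_{l\geq2}l\,e^{-E(l-1/2)^2}\Big)=o(S).
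\]

In the remaining range we substitute $\theta=(2\pi+x/\sqrt k)/\Delta$ with $|x|\leq\pi\sqrt k$. Here $N\theta^4=O(E^2/N)=o(1)$, so uniformly in $x$,
\[
    A(\theta)=(-1)^k(1+o(1))\exp\Big(-E\Big(1+\frac x{2\pi\sqrt k}\Big)^2\Big)\cos^k\frac x{2\sqrt k}.
\]
Since $E=o(\sqrt k)$, the function $(-1)^ke^EA(\theta)$ tends to $e^{-x^2/8}$ for fixed $x$, and it is bounded by $2e^{|x|-x^2/8}$. Furthermore, $0\leq\sin(\theta/2)\leq 3\pi/(2\Delta)$. For fixed $x$ we have $\sin(\theta/2)\sim\pi/\Delta$ and $\sin(y\theta)=\sin(2\pi y/\Delta)+o(1)$. Dominated convergence, together with~\eqref{eq:scales} and~\eqref{eq:difference}, now gives
\[
    \frac{h_{s+1}-h_s}{h(1)}=-2\sqrt{8\pi}\,S\,\Big((-1)^k\sin\frac{2\pi y}\Delta+o(1)\Big)
\]
uniformly for $|y|\leq2\Delta$. As $\Delta\to\infty$, the admissible values of $y/\Delta$ become dense in $[-2,2]$. Hence $h_{s+1}-h_s$ is negative for some $s$ and positive for some larger $s$.
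\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
For $k$ equal factors, condition~\eqref{eq:hypothesis} reads $k^3\geq(6/\pi^2+\varepsilon)\,d\log(Kk)$. For fixed $d$ it holds for all large $k$, so $\kappa(d)$ is finite. The function $k^3/\log(Kk)$ is increasing, and $\log k\sim\frac13\log d$ when $k$ is of order $(d\log d)^{1/3}$. Since $\varepsilon$ is arbitrary, $\kappa(d)\leq(1+o(1))(2d\log d/\pi^2)^{1/3}$.

For the reverse inequality, fix $\gamma\in(0,1)$. Apply Proposition~\ref{prop:lower} with $a=d$ and $k=\lfloor\gamma(2d\log d/\pi^2)^{1/3}\rfloor$, so that $\lambda=\gamma^3$. Then let $\gamma\to1$.

The inequality $\kappa^*(d)\leq\kappa(d)$ follows from the nonnegativity of $h^*$-polynomials~\cite{Sta80}. For the lower bound on $\kappa^*(d)$, let $a=\lfloor(d+1)/2\rfloor$. Consider the simplex spanned by the unit vectors $e_0,\ldots,e_d$, with respect to the lattice generated by $\mathbb Z^{d+1}$ and $\frac12(e_0+\cdots+e_{2a-1})$. The half-open parallelepiped spanned by the $e_j$ contains exactly two lattice points, with coordinate sums $0$ and $a$. So the $h^*$-polynomial of this simplex is $1+x^a$. Proposition~\ref{prop:lower} applies with $k=\lfloor\gamma(d\log d/(2\pi^2))^{1/3}\rfloor$, and again $\lambda=\gamma^3$.
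\end{proof}

The Cartesian powers in the last paragraph have dimension $D=kd$, and their factors have dimension $d$ of order $D^{3/4}/(\log D)^{1/4}$. This proves the sharpness of Corollary~\ref{cor:applications}(i) claimed in the introduction.

\section{Final remarks}\label{sec:final}

\noindent The logarithm in~\eqref{eq:hypothesis} comes from the number of large factors. For example, let $P$ be any lattice polytope of dimension $d\geq1$. For $P\times[0,1]^n$ we have $m\leq1+D^3/d^4$. Thus this polytope has a unimodal $h^*$-polynomial for all $n\geq Cd^{4/3}$, where $C$ is an absolute constant. We have not tried to make $C$, $K$ or $D_0$ explicit.

Theorem~\ref{thm:powers} determines $\kappa^*(d)$ only up to a factor $4^{1/3}$. The extremal numerator $1+x^d$ is not an $h^*$-polynomial for $d\geq2$, and the simplices of volume two may well be the worst case.

\begin{question}
Is $\kappa^*(d)\sim\big(d\log d/(2\pi^2)\big)^{1/3}$?
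\end{question}

Our examples rely on long gaps in the coefficient sequence, and IDP polytopes have no such gaps. Ferroni's counterexamples~\cite{Fer26} show that the exponent $k=1$ does not suffice for them, but they leave room for the following stable form of Stanley's conjecture.

\begin{question}
Is there an absolute constant $k_0$ such that $P^k$ has a unimodal $h^*$-polynomial for every IDP polytope $P$ and every $k\geq k_0$?
\end{question}

\end{document}
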